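\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{thms}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\hm}{\mathscr H}
\newcommand{\pack}{\mathscr P}
\newcommand{\leb}{\mathscr L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{\dim_{\mathsf{P}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
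\DeclareMathOperator{\lip}{lip}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newcommand{\si}{$\sigma$\nobreakdash-}

\begin{document}
\title[Positive packing measure and little Lipschitz surjections]
{Mapping sets of positive packing measure onto cubes and other compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an analytic metric space admits a little Lipschitz mapping onto
the $n$-dimensional cube if and only if its $n$-dimensional packing measure is
positive. Mal\'y and Zindulka obtained such a mapping when the packing
dimension exceeds $n$ and asked whether positive measure is enough.

The result is a case of a comparison theorem: for every $s>0$, an analytic space
of positive $s$-dimensional packing measure has, for each compact space of
\si finite $s$-dimensional packing measure, a compact subset that maps onto it by a
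little Lipschitz mapping. For cubes we also find the best constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a mapping between metric spaces. Write
$\omega_f(x,r)=\diam f(B(x,r))$ and
$$
  \lip f(x)=\liminf_{r\to0}\frac{\omega_f(x,r)}{r}.
$$
The mapping is \emph{little Lipschitz} if $\lip f$ is everywhere finite, and
\emph{lower Lipschitz} if $\lip f$ is bounded. Such mappings are continuous.
See \cite{BC} for their differentiability and \cite{HPZZ} for their effect on
measures and dimensions.

How large must an analytic metric space $X$ be in order to map onto $[0,1]^n$?
For Lipschitz mappings, Keleti, M\'ath\'e and Zindulka~\cite{KMZ} showed that
Hausdorff dimension $\hdim X>n$ suffices. Positive Hausdorff measure $\hm^n(X)$
does not, by an example of Vitushkin, Ivanov and Melnikov~\cite{VIM}. It does
suffice for subsets of $\Rset^n$, by G\'asp\'ar's recent solution~\cite{G} of
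Laczkovich's problem, and under a mild doubling condition it yields a surjection
that is H\"older of every order below one~\cite{Z}.

For little Lipschitz mappings the relevant quantities are the packing measure
$\pack^n$ and the packing dimension $\pdim$. Mal\'y and Zindulka~\cite{MZ}
proved that $\pdim X>n$ is sufficient and, using an inequality of Hanson, Pierce,
Zelen\'y and Zindulka~\cite{HPZZ}, that $\pack^n(X)>0$ is necessary. They asked
whether the necessary condition is sufficient \cite[Question 7.4]{MZ}, a question
they left open even for compact $X$ and $n=1$. Our main result answers it.

\begin{thms}
An analytic metric space $X$ admits a little Lipschitz surjection onto $[0,1]^n$
if and only if $\pack^n(X)>0$.
\end{thms}

Analyticity cannot be omitted, by \cite[Theorem 6.1]{MZ}. The cube, on the other
hand, plays no special role.

\begin{thms}
Let $s>0$. Let $X$ be an analytic metric space with $\pack^s(X)>0$ and let $Y$ be
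a compact metric space on which $\pack^s$ is \si finite. Then a compact subset of
$X$ maps onto $Y$ by a little Lipschitz mapping.
\end{thms}

The closest earlier result for general targets is due to Balka and
Keleti~\cite[Theorem 1.5]{BK}: if $X,Y$ are compact and $\hdim X$ exceeds the upper
box dimension of $Y$, then a compact subset of $X$ has a Lipschitz mapping onto
$Y$. The theorem above needs no gap between the dimensions. Its proof is also
precise enough to give the best constant. (The identity on $\Rset^n$ has
$\lip=2$.)

\begin{thms}
If $X$ is analytic and $\pack^n(X)>\pack^n([0,1]^n)$, then there are a compact set
$K\subs X$ and a surjection $f:K\to[0,1]^n$ with $\lip f\leq2$. No smaller
constant works for all such $X$. One can have $\lip f=0$ everywhere if and only if
$\pack^n$ is not \si finite on $X$.
\end{thms}

The proofs in \cite{KMZ,MZ,BK} pass to an ultrametric subset provided by Mendel
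and Naor~\cite{MN}, which costs a little dimension. We do not use such subsets.
Instead we match small pieces of $X$ with small pieces of $Y$ of nearly the same
measure and refine the matching repeatedly. Defining a mapping by nested families
of sets is a familiar device, cf.~\cite{BS}. The difficulty is that an estimate of
oscillation is available only near the center of a ball, while discarding the rest
of the ball wastes a fixed proportion of the measure at each step.
The key Proposition~\ref{key} shows that the waste can be made arbitrarily small.

Section~\ref{sec:pack} collects facts about packing measures.
Sections~\ref{sec:match} and~\ref{sec:large} treat the cases when $\pack^s$ is,
and is not, \si finite on $X$. In the latter case we determine exactly which
compact spaces are always obtained. The three theorems are derived in
Section~\ref{sec:main}. Section~\ref{sec:rem} discusses sharpness, lower Lipschitz
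and little H\"older mappings, and one question that remains.

\medskip

All spaces are nonempty separable metric spaces, $s>0$ is a real number and
$n\geq1$ is an integer. A space is \emph{analytic} if it is a continuous image of
$\Nset^\Nset$, where $\Nset=\{0,1,\dots\}$. Balls $B(x,r)$ are closed, and
$B(E,r)=\{x:\dist(x,E)\leq r\}$. If $f$ is defined on a subset, then $\omega_f$ and
$\lip f$ refer to that subset. Lebesgue measure is $\leb^n$, and $\alpha_n$ is the
volume of the unit ball of $\Rset^n$. We freely use two standard facts: finite
Borel measures on analytic spaces are inner regular with respect to compact sets,
and for a nonatomic measure a Borel set has Borel subsets of every smaller measure.

\section{Packing measures}\label{sec:pack}

A \emph{packing} of $E\subs X$ is a family of pairwise disjoint balls $B(x_i,r_i)$
of $X$ with centers in $E$. It is \emph{$\del$-fine} if all $r_i\leq\del$. Let
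$\pack^s_\del(E)$ be the supremum of $\sum r_i^s$ over the $\del$-fine packings of
$E$, and put
$$
  \pack^s_0(E)=\inf_{\del>0}\pack^s_\del(E),\qquad
  \pack^s(E)=\inf\Bigl\{\sum_m\pack^s_0(E_m):E\subs\bigcup_mE_m\Bigr\}.
$$
Then $\pack^s$ is a metric outer measure that vanishes on points, and
$\pdim E=\inf\{s:\pack^s(E)=0\}$. Since $\pack_0^s(\overline E)=\pack_0^s(E)$, the
measure is \si finite on $X$ exactly when $X$ is a countable union of closed sets
on which $\pack^s_0$ is finite. On $\Rset^n$ and on cubes in $\Rset^n$ we have
$\pack^n=\leb^n/\alpha_n$. See \cite{C,E,M}.

\begin{rem}\label{weak}
If $d(x_i,x_j)>\max\{r_i,r_j\}$ for $i\neq j$, then the balls $B(x_i,r_i/2)$ are
disjoint. In \cite{MZ} packings are defined by this inequality, following
\cite{JP}. The resulting measure lies between $\pack^s$ and $2^s\pack^s$. Thus
positivity and \si finiteness depend neither on the definition nor on the ambient
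space.
\end{rem}

For a finite Borel measure $\nu$ and $a,\tau>0$ let
$$
  \Theta^s_*(\nu,y)=\liminf_{r\to0}\frac{\nu B(y,r)}{r^s},\qquad
  Z(\nu,a,\tau)=\{y:\nu B(y,r)\geq(r/a)^s\text{ for all }r\leq\tau\}.
$$
The set $Z(\nu,a,\tau)$ is closed, because $y\mapsto\nu B(y,r)$ is upper
semicontinuous.

No novelty is claimed for the rest of this section. The first lemma is the usual
density estimate, cf.~\cite{C,E}, and its corollary is contained in~\cite{HPZZ}.

\begin{lem}\label{density}
Let $\Phi$ be an outer measure on $X$, $H\subs X$ and $0<b<\infty$. If
$\liminf_{r\to0}r^{-s}\Phi(B(x,r))<b$ for all $x\in H$, then
$\Phi(H)\leq5^sb\,\pack^s(H)$.
\end{lem}
\begin{proof}
Let $H'\subs H$ and $\del>0$. For $x\in H'$ pick $r_x\leq\del$ with
$\Phi(B(x,5r_x))\leq b(5r_x)^s$. By the $5r$-covering theorem
\cite[Theorem 1.2]{H}, some of the balls $B(x,r_x)$ form a countable packing whose
fivefold enlargements cover $H'$. Hence $\Phi(H')\leq5^sb\,\pack^s_\del(H')$. Let
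$\del\to0$ and sum over countable covers of $H$.
\end{proof}

\begin{coro}\label{necessary}
Let $f:E\to Y$ be little Lipschitz. If $\pack^s(E)=0$, or if $\lip f\equiv0$ and
$\pack^s$ is \si finite on $E$, then $\hm^s(f(E))=0$.
\end{coro}
\begin{proof}
Let $\Phi(A)=\hm^s_\infty(f(A))$ be the Hausdorff content of the image, so that
$\Phi(B(x,r))\leq\omega_f(x,r)^s$. In the first case apply the lemma to the sets
$\{\lip f<m\}$, $m=1,2,\dots$ In the second apply it to sets of finite measure and
let $b\to0$.
\end{proof}

The next two lemmas put a measure on the source and on the target.

\begin{lem}\label{source}
Let $X$ be analytic, $\pack^s$ \si finite on $X$, and $0\leq M<\pack^s(X)$. There
are a finite nonatomic Borel measure $\mu\leq\pack^s$ on $X$, a number $\tau_0>0$
and a compact set $C\subs Z(\mu,7,\tau_0)$ with $\mu(C)>M$.
\end{lem}
\begin{proof}
Take a closed set $E$ with $M<\pack^s(E)<\infty$ and put
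$\mu(A)=\pack^s(A\cap E)$. For $H=\{x\in E:\Theta_*^s(\mu,x)<6^{-s}\}$,
Lemma~\ref{density} gives $\mu(H)\leq(5/6)^s\mu(H)$, so $\mu(H)=0$. The sets
$Z(\mu,7,\tau)$ increase as $\tau\downarrow0$ and cover $E\setminus H$. One of them
has measure greater than $M$, and inner regularity provides $C$.
\end{proof}

\begin{lem}\label{target}
If $Y$ is compact and $\pack^s$ is \si finite on $Y$, then there is a finite Borel
measure $\nu$ on $Y$ with $\Theta^s_*(\nu,y)>0$ for every $y\in Y$.
\end{lem}
\begin{proof}
Let $Z\subs Y$ and $M=2^s\pack^s_\del(Z)<\infty$. We find a measure $\nu$ of mass
at most $M$ with $\nu B(y,r)\geq r^s$ for all $y\in Z$, $r\leq\del$. A weighted sum
of countably many such measures then proves the lemma.

The measures of mass at most $M$ form a weak$^*$ compact set, and each of the
required inequalities defines a closed subset. So it is enough to handle finitely
many balls $B_i=B(y_i,r_i)$ with $y_i\in Z$ and $r_1\leq\dots\leq r_N\leq\del$.
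Starting from $\nu_0=0$, obtain $\nu_i$ from $\nu_{i-1}$ by adding at $y_i$ the
point mass $m_i=\max\{0,r_i^s-\nu_{i-1}(B_i)\}$. Then $\nu_N(B_i)\geq r_i^s$ for
all $i$, and $\nu_i(B_i)=r_i^s$ if $m_i>0$.

Go through the indices with $m_i>0$ in decreasing order and select $i$ if $y_i$
lies in no ball selected before. Whenever $m_j>0$, we have $y_j\in B_i$ for some
selected $i\geq j$. Therefore, by Remark~\ref{weak},
\[
  \nu_N(Y)\leq\sum_{i\text{ selected}}\nu_i(B_i)
  =\sum_{i\text{ selected}}r_i^s\leq M.\qedhere
\]
\end{proof}

\section{Matching two measures}\label{sec:match}

This section is devoted to the following theorem.

\begin{thm}\label{match}
Let $X$ be analytic and let $\pack^s$ be \si finite on $X$. Let $\nu$ be a finite
Borel measure on a compact space $Y$ such that $\nu(Y)<\pack^s(X)$ and
$\Theta_*^s(\nu,y)>0$ for all $y\in Y$. Then there are a compact set $K\subs X$
and a surjection $f:K\to Y$ such that
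\begin{equation}\label{bound}
  \lip f(x)\leq2\,\Theta_*^s(\nu,f(x))^{-1/s}\quad\text{for all }x\in K.
\end{equation}
\end{thm}

Fix $\mu$, $C$ and $\tau_0$ from Lemma~\ref{source} with $\mu(C)>\nu(Y)$, and let
$\lambda$ be the nonatomic part of $\nu$.

\begin{defn}
A \emph{pair} $(A,F)$ consists of compact sets $A\subs C$ and $F\subs Y$ with
$\mu(A)>\lambda(F)$; the set $F$ may be empty. A \emph{matching} is a finite family
of pairs whose first coordinates are pairwise disjoint. A matching
$\{(A_j,F_j)\}$ \emph{refines} the pair $(A,F)$ if $\bigcup A_j\subs A$ and
$\bigcup F_j=F$. A refinement of a matching is obtained by replacing each member
with a refinement of it.

A member $(A,F)$ of a matching $\MM$ is \emph{$(L,\del)$-controlled} if there is
$r\in(0,\del)$ such that
\begin{equation}\label{control}
  \diam\bigcup\{F':(A',F')\in\MM,\ A'\cap B(A,r)\neq\emptyset\}<Lr.
\end{equation}
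\end{defn}

Two properties are immediate when a matching $\MM$ is refined.
\begin{enumerate}[\rm(A)]
\item The pairs that replace an $(L,\del)$-controlled member are
$(L,\del)$-controlled.
\item Let $\del$ be smaller than the mutual distances of the first coordinates
in $\MM$. A pair that is $(L,\del)$-controlled within the refinement of one member
is $(L,\del)$-controlled in the whole refinement.
\end{enumerate}
We will cut compact sets into Borel pieces and then restore compactness as follows.

\begin{lem}\label{round}
Let a compact set $F\subs Y$ be the union of Borel sets $E_1,\dots,E_N$ and let
$\eta>0$. Then $F$ is the union of compact sets $F_j\subs B(E_j,\eta)$ with
$\lambda(F_j)<\lambda(E_j)+\eta$.
\end{lem}
\begin{proof}
Take open sets $U_j$ with $E_j\subs U_j\subs B(E_j,\eta)$ and
$\lambda(U_j)<\lambda(E_j)+\eta$, and shrink this open cover of $F$ to a closed
one.
\end{proof}

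Until the end of the proof of Proposition~\ref{key} we fix $Z=Z(\nu,1,\tau)$ and
$L>2$. Choose $t\in(0,\frac12)$ so small that
\begin{equation}\label{t}
  2q<L(1-t),\quad\text{where}\quad q=\Bigl(\frac{1+t}{1-2t}\Bigr)^{1/s}>1,
\end{equation}
and put $\gamma=\frac12(t/7)^s$.

\begin{lem}\label{balls}
Let $A\subs C$ be compact, $\mu(A)>0$ and $\del>0$. There is a finite $\del$-fine
packing $\{B_i=B(x_i,r_i)\}$ of $A$ such that, with $D_i=A\cap B(x_i,tr_i)$,
$$
  \mu(B_i)\leq(1+t)r_i^s,\qquad\mu(D_i)\geq\gamma r_i^s,\qquad
  \sum_ir_i^s\geq\tfrac t2\mu(A).
$$
\end{lem}
\begin{proof}
Let $\eta>0$. Decrease $\del$ so that $\del\leq\tau_0$ and
$\mu(B(A,\del)\setminus A)\leq\eta$. As $\pack^s_\del(A)\geq\mu(A)$, there is a
finite $\del$-fine packing of $A$ with $\sum r_i^s\geq\mu(A)-\eta$. The balls that
violate the first inequality contribute at most $(\mu(A)+\eta)/(1+t)$ to this sum.
Since $\mu B(x_i,tr_i)\geq2\gamma r_i^s$, a ball that violates the second has
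$\mu(B_i\setminus A)\geq\gamma r_i^s$, so these balls contribute at most
$\eta/\gamma$. The remaining balls contribute at least
$\frac t{1+t}\mu(A)-(2+\frac1\gamma)\eta$, which exceeds $\frac t2\mu(A)$ if $\eta$
is small.
\end{proof}

The sets $D_i$ will be useful because
\begin{equation}\label{deep}
  B\bigl(D_i,(1-t)r_i\bigr)\subs B_i.
\end{equation}

\begin{lem}\label{heavy}
Let $F\subs Z$ be compact and $\eta>0$. For all sufficiently small $\del>0$:
\begin{enum}
\item $\pack^s_\del(F)\leq\lambda(F)+2\eta$;
\item for each Borel set $R\subs F$ and $0<\rho\leq\del$ there is $z\in Y$ with
$$
  \lambda(R\cap B(z,\rho))\geq\frac{\lambda(R)-\eta}{\lambda(F)+\eta}\,\rho^s.
$$
\end{enum}
\end{lem}
\begin{proof}
Choose a finite set $S$ with $\nu(F\setminus S)<\lambda(F)+\eta$ and put
$W=B(F,\del)\setminus S$. For small $\del\leq\tau$ we have
$\nu(W)\leq\lambda(F)+\eta$, $\lambda B(S,\del)\leq\eta$ and $|S|\del^s\leq\eta$.

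At most $|S|$ balls of a $\del$-fine packing of $F$ meet $S$. The others lie in $W$
and satisfy $r_i^s\leq\nu B(y_i,r_i)$. This proves (i).

If $y\in R'=R\setminus B(S,\del)$, then $B(y,\rho)\subs W$. By Fubini's theorem,
$$
  (\lambda(R)-\eta)\rho^s\leq\int_{R'}\nu B(y,\rho)\,d\lambda(y)
  \leq\int_W\lambda(R\cap B(z,\rho))\,d\nu(z),
$$
and (ii) follows by taking a point where the last integrand is at least its
average.
\end{proof}

Call a pair \emph{solvable} if for every $\del>0$ it has a refinement all of whose
members are $(L,\del)$-controlled.

\begin{prop}\label{key}
Every pair $(A,F)$ with $F\subs Z$ is solvable.
\end{prop}
\begin{proof}
Let $\Lambda$ be the set of all $k\geq1$ such that every pair $(A,F)$ with
$F\subs Z$ and $\mu(A)>k\lambda(F)$ is solvable. We must show that $1\in\Lambda$.
We first find some element of $\Lambda$, using only the central parts of balls.

\begin{claim}\label{c1}
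The number $k_0=\frac2t\bigl(\frac2\gamma+4^s\bigr)$ belongs to $\Lambda$.
\end{claim}
\begin{proof}
Let $F\subs Z$, $\mu(A)>k_0\lambda(F)$ and $\del>0$. Choose $\eta>0$ with
\begin{equation}\label{slack}
  \tfrac t2\mu(A)>\tfrac2\gamma\lambda(F)+4^s(\lambda(F)+2\eta)
\end{equation}
and decrease $\del$ so that Lemma~\ref{heavy}(i) holds. Take the packing of
Lemma~\ref{balls}, numbered so that $r_1\geq\dots\geq r_N$.

We define disjoint Borel sets $E_1,\dots,E_N\subs F$. Let
$R_i=F\setminus\bigcup_{j<i}E_j$. If $R_i=\emptyset$, let $E_i=\emptyset$.
Otherwise pick $y_i\in R_i$ and consider the set $R_i\cap B(y_i,r_i/2)$. If its
$\lambda$-measure is at most $\gamma r_i^s/2$, let $E_i$ be this set and call $i$
\emph{light}. If not, let $E_i$ be a subset of it of measure exactly
$\gamma r_i^s/2$ and call $i$ \emph{heavy}.

Suppose the sets $E_i$ do not cover $F$. Then every index is light or heavy. The
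sum of $r_i^s$ over the heavy indices is at most $\frac2\gamma\lambda(F)$. If $i$
is light and $j>i$, then $d(y_i,y_j)>r_i/2$. So the balls $B(y_i,r_i/4)$ with light
$i$ form a packing of $F$, and the sum of $r_i^s$ over the light indices is at most
$4^s(\lambda(F)+2\eta)$. As $\sum r_i^s\geq\frac t2\mu(A)$, this
contradicts~\eqref{slack}.

Thus $F=\bigcup E_i$, where $\lambda(E_i)<\mu(D_i)$ and
$\diam E_i\leq r_i<L(1-t)r_i$. Lemma~\ref{round} gives compact sets $F_i$ with
union $F$ such that $\lambda(F_i)<\mu(D_i)$ and $\diam F_i<L(1-t)r_i$. The matching
$\{(D_i,F_i)\}$ refines $(A,F)$. By \eqref{deep}, its $i$-th member
satisfies~\eqref{control} with $r=(1-t)r_i$.
\end{proof}

Let $\kappa=\inf\Lambda$. The inequality in the definition of $\Lambda$ is strict,
so $\kappa\in\Lambda$. We now match a fixed proportion of $F$ with central parts
of balls at the rate $1$, and the rest of $F$ at the rate $\kappa$. Put
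$\theta=\gamma t/4\in(0,1)$.

\begin{claim}\label{c2}
The number $\kappa'=\kappa-\theta(\kappa-1)$ belongs to $\Lambda$.
\end{claim}
\begin{proof}
Clearly $\kappa'\geq1$. Let $F\subs Z$, $\mu(A)>\kappa'\lambda(F)$ and $\del>0$. By
Claim~\ref{c1} we may assume $\lambda(F)>0$. Decrease $\del$ so that
$\del^s\leq\frac t4\lambda(F)$ and, using Lemma~\ref{heavy}(ii) with a small
$\eta$, so that for Borel sets $R\subs F$
\begin{equation}\label{room}
  \lambda(R)\geq(1-t)\lambda(F),\ \ 0<\rho\leq q\del\quad\Longrightarrow\quad
  \exists z\ \ \lambda(R\cap B(z,\rho))\geq(1-2t)\rho^s.
\end{equation}
Take the packing of Lemma~\ref{balls}. Since $\mu(A)>\lambda(F)$, we can discard
some balls so that the remaining ones, $B_1,\dots,B_N$, satisfy
$$
  \tfrac t4\lambda(F)\leq\sum_{i=1}^Nr_i^s\leq\tfrac t2\lambda(F).
$$
In particular $\sum\mu(D_i)\geq\theta\lambda(F)$. Let
$G_i=(A\cap B_i)\setminus D_i$ for $1\leq i\leq N$ and
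$G_0=A\setminus\bigcup B_i$.

Let $\sigma\in(0,1)$. We choose pairwise disjoint Borel sets
$P_1,Q_1,\dots,P_N,Q_N\subs F$ with
$$
  \lambda(P_i)=\sigma\mu(D_i),\qquad\lambda(Q_i)=\sigma\mu(G_i)/\kappa,\qquad
  \diam(P_i\cup Q_i)\leq2qr_i,
$$
and with $Q_i=\emptyset$ if $\mu(G_i)=0$. This can be done for one $i$ after
another. Indeed, step $i$ requires measure at most $\mu(B_i)\leq(1+t)r_i^s$, so all
steps together require at most $t\lambda(F)$. Hence \eqref{room} applies at each
step to the unused part $R$ of $F$. It provides a ball of radius $qr_i$ in which
$R$ has measure at least $(1-2t)q^sr_i^s=(1+t)r_i^s$.

Let $Q_0$ be the part of $F$ that remains. Then
$$
  \mu(G_0)-\kappa\lambda(Q_0)=\mu(A)-\kappa\lambda(F)
  +(\sigma\kappa-1)\sum_{i=1}^N\mu(D_i)-(1-\sigma)\sum_{i=1}^N\mu(G_i).
$$
As $\sigma\to1$, the right-hand side tends to
$$
  \mu(A)-\kappa\lambda(F)+(\kappa-1)\sum_{i=1}^N\mu(D_i)
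  \geq\mu(A)-\kappa'\lambda(F)>0.
$$
Fix $\sigma$ for which it is positive, and let
$J=\{i:0\leq i\leq N,\ \mu(G_i)>0\}$; note that $0\in J$. Recalling~\eqref{t}, we
have
\begin{align*}
  &\lambda(P_i)<\mu(D_i),\quad\diam(P_i\cup Q_i)<L(1-t)r_i&&(1\leq i\leq N),\\
  &\kappa\lambda(Q_i)<\mu(G_i)&&(i\in J).
\end{align*}
These inequalities are strict. So we can keep them while we replace the sets $G_i$,
$i\in J$, with compact subsets and, by Lemma~\ref{round}, the sets $P_i,Q_i$ with
compact sets whose union is $F$. Empty sets stay empty. Now
$$
  \MM=\{(D_i,P_i):1\leq i\leq N\}\cup\{(G_i,Q_i):i\in J\}
$$
is a matching that refines $(A,F)$. The ball $B_i$ meets no first coordinate other
than $D_i$ and $G_i$, so $(D_i,P_i)$ is $(L,\del)$-controlled by~\eqref{deep}. Each
$(G_i,Q_i)$ is solvable, because $\kappa\in\Lambda$. Replace it with a refinement
whose members are $(L,\del')$-controlled, where $\del'<\del$ is small enough
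for~(B). By (A) and (B), all members of the resulting matching are
$(L,\del)$-controlled.
\end{proof}

Claim~\ref{c2} gives $\kappa\leq\kappa-\theta(\kappa-1)$. Hence $\kappa=1$.
\end{proof}

\begin{lem}\label{step}
Let $a,\tau,\del>0$ and $L>2a$. Every matching has a refinement in which each
member $(A,F)$ with $F\cap Z(\nu,a,\tau)\neq\emptyset$ is $(L,\del)$-controlled.
\end{lem}
\begin{proof}
Dividing the metric of $Y$ by $a$ and adjusting $\tau$ and $L$, we may assume
$a=1$. Write $Z=Z(\nu,1,\tau)$. By (B) it is enough to refine a single pair
$(A,F)$, and we may suppose that $F$ meets $Z$. Choose disjoint compact sets
$A',A''\subs A$ with $\mu(A')>\lambda(F\cap Z)$ and
$\mu(A'')>\lambda(F\setminus Z)$, and decrease $\del$ below $\dist(A',A'')$. By
Proposition~\ref{key}, $(A',F\cap Z)$ has a refinement $\{(A_j,F_j)\}$ with
$(L,\del)$-controlled members. If $\eta>0$ is small, the sets
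$F\cap B(F_j,\eta)$ can replace the $F_j$ without spoiling any of the finitely many
strict inequalities involved. It remains to add the pair $(A'',F'')$, where
$F''=\{y\in F:\dist(y,F\cap Z)\geq\eta\}$ misses $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{match}]
Let $(a_k,\tau_k,L_k)$, $k\geq1$, list all triples of positive rationals with
$L_k>2a_k$, each of them infinitely often. Let $\MM_0=\{(C,Y)\}$. Obtain $\MM_k$
from $\MM_{k-1}$ by Lemma~\ref{step} with the $k$-th triple and $\del=1/k$, and
delete the members whose second coordinate is empty. The set
$$
  K=\bigcap_k\bigcup\{A:(A,F)\in\MM_k\}
$$
is compact. For $x\in K$ let $(A_k(x),F_k(x))$ be the member of $\MM_k$ with
$x\in A_k(x)$. The nonempty compact sets $F_k(x)$ decrease. Let $y$ be a point of
their intersection and let $L>2\,\Theta^s_*(\nu,y)^{-1/s}$ be rational. There are
rationals $a<L/2$ and $\tau$ with $y\in Z(\nu,a,\tau)$. Hence $(A_k(x),F_k(x))$ is
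$(L,1/k)$-controlled for infinitely many $k$. In particular $\diam F_k(x)\to0$, so
$y$ is unique. Put $f(x)=y$.

For each of these $k$ let $r<1/k$ be as in~\eqref{control}. If
$x'\in K\cap B(x,r)$, then $A_k(x')$ meets $B(A_k(x),r)$ and $f(x')\in F_k(x')$.
Thus $\omega_f(x,r)<Lr$, and \eqref{bound} follows.

Finally, let $y\in Y$. The members of $\MM_0,\MM_1,\dots$ whose second coordinate
contains $y$ form an infinite, finitely branching tree. Along an infinite branch
the first coordinates have a common point $x$, and $f(x)=y$.
\end{proof}

\section{Spaces of non-\si finite measure}\label{sec:large}

When $\pack^s$ is not \si finite on $X$, there is no need to save measure. We can
then obtain $\lip f\equiv0$ and describe the targets exactly.

\begin{defn}
A compact space $Y$ is \emph{$s$-coverable} if for every sequence of positive
numbers $r_i\to0$ with $\sum r_i^s=\infty$ there is a cover $\{Y_i\}$ of $Y$ with
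$\diam Y_i\leq r_i$.
\end{defn}

In that case one can take the $Y_i$ compact and all but finitely many of them
empty: apply the definition to $r_i/3$, enlarge the sets to open ones, pass to a
finite subcover and take closures.

\begin{lem}\label{coverable}
A compact space $Y$ on which $\pack^s$ is \si finite is $s$-coverable.
\end{lem}
\begin{proof}
A divergent series splits into infinitely many divergent subseries. So it is enough
to cover a set $Z\subs Y$ with $\pack^s_\del(Z)<\infty$, and we may assume
$\del\geq r_0\geq r_1\geq\cdots$. As long as possible, choose
$y_i\in Z\setminus\bigcup_{j<i}B(y_j,r_j/2)$. The balls $B(y_i,r_i/4)$ form a
$\del$-fine packing of $Z$, so the process stops.
\end{proof}

\begin{thm}\label{large}
For a compact space $Y$ the following are equivalent.
\begin{enum}
\item $Y$ is $s$-coverable.
\item For every analytic space $X$ on which $\pack^s$ is not \si finite there are a
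compact set $K\subs X$ and a surjection $f:K\to Y$ with $\lip f\equiv0$.
\item Every such $X$ has a subset that maps onto $Y$ by a little Lipschitz mapping.
\end{enum}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). We begin with a standard exhaustion, cf.~\cite{S}. Let
$\phi:\Nset^\Nset\to X$ be a continuous surjection. Remove from $\Nset^\Nset$ all
basic open sets whose images have \si finite measure. What remains is a nonempty
closed set $P$ such that $\pack^s$ is not \si finite on $\phi(U)$ for any nonempty
relatively open $U\subs P$. In particular $\pack^s_0(\phi(U))=\infty$.

For each such $U$ and $\del>0$, the set $\phi(U)$ has an infinite $\del$-fine
packing with $r_i\to0$ and $\sum r_i^s=\infty$. Indeed, $\phi(U)$ is infinite, so
there are disjoint balls $B(z_m,\rho_m)$, $m\geq1$, with $z_m\in\phi(U)$. The set
$\phi(U)\cap B(z_m,\rho_m/2)$ contains the image of a nonempty relatively open
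set. It thus has a finite $\min\{\rho_m/2,\del/m\}$-fine packing with
$\sum r_i^s\geq1$. Take the union of these packings.

Fix a complete metric on $\Nset^\Nset$. We build a finitely branching tree whose
nodes $v$ carry nonempty relatively clopen sets $U_v\subs P$, nonempty compact sets
$F_v\subs Y$ and numbers $r_v>0$. The root carries $P$, $Y$ and $1$. The sets $F_w$
at the children of $v$ have union $F_v$. If $w$ is a child of $v$ and has level
$k\geq1$, we require:
\begin{enumerate}[\rm(a)]
\item $U_w\subs U_v$, $\diam U_w\leq2^{-k}$, $r_w\leq r_v/2$ and
$\diam F_w\leq r_w/k$;
\item $d(x,x')>r_w$ if $x\in\phi(U_w)$ and $x'\in\phi(U_{w'})$ for another node
$w'$ of level $k$.
\end{enumerate}
To define the children of $v$, take an $r_v$-fine packing $\{B(x_i,2r_i)\}$ of
$\phi(U_v)$ with $r_i\to0$ and $\sum r_i^s=\infty$. By (i), $F_v$ is a finite union
of compact sets $F_i$ with $\diam F_i\leq r_i/k$. For each nonempty $F_i$ create a
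child carrying $F_i$, $r_i$ and a small clopen set $U_i\subs U_v$ with
$\phi(U_i)\subs B(x_i,r_i)$. Condition (b) holds for siblings because the balls
$B(x_i,2r_i)$ are disjoint, and for other nodes by induction.

Each infinite branch determines a point $u\in\bigcap U_v$ and a point
$y\in\bigcap F_v$. These points $u$ form a compact set; let $K$ be its image under
$\phi$. By (b), $\phi(u)$ determines the branch, so we may put $f(\phi(u))=y$.
Every $y\in Y$ comes from a branch. If $w$ is the node of level $k$ on the branch
of $x\in K$, then $\omega_f(x,r_w)\leq r_w/k$ by (a) and (b). Hence $\lip f(x)=0$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $r_0\geq r_1\geq\cdots$ tend to $0$ and
$\sum r_i^s=\infty$. Choose a nonincreasing positive sequence $\rho_i$ with
$\rho_i/r_{2i+1}\to0$ and $\sum\rho_i^s=\infty$. Split $\Nset$ into consecutive
finite intervals $I_{-1},I_0,I_1,\dots$, each with at least two elements and with
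$\sum_{j\in I_i}\rho_j^s\geq1$. Consider the tree with root $-1$ in which $I_i$ is
the set of children of $i$. Let $X$ be the set of its infinite branches, viewed as
subsets of $\Nset$, with the ultrametric
$d(x,x')=\rho_{\min(x\triangle x')}$. It is compact. Put
$$
  [i]=\{x\in X:i\in x\},\qquad
  T_i=\bigcup\{[j]:j>i,\ j\text{ is a sibling of }i\}.
$$
If $x\in[j]$, then $B(x,\rho_j/2)\subs[j]$. So the children of any node give a
packing whose sum is at least $2^{-s}$. Every node has arbitrarily many incomparable
descendants, arbitrarily deep, whence $\pack_0^s([i])=\infty$. The sets $[i]$ form
a base, so $\pack^s$ is not \si finite on $X$ by the Baire category theorem.

Let $x\in X$ and let $r$ be small. Let $m$ be least with $\rho_m\leq r$, and let
$i$ be the largest element of $x$ below $m$. Then $B(x,r)=[i]$ if
$m\leq\min I_i$, and $B(x,r)=T_{m-1}$ otherwise. Thus $B(x,r)$ is of the form $[j]$
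or $T_j$ with $r<\rho_j$, and $j\to\infty$ as $r\to0$.

By (iii) there is a little Lipschitz surjection $f:E\to Y$ with $E\subs X$. Since
$\rho_j/r_{2j+1}\to0$, each point of $Y$ lies in one of the sets $f(E\cap[j])$,
$f(E\cap T_j)$ that has diameter at most $r_{2j+1}\leq r_{2j}$. There are at most
two such sets for each $j$, and they form the required cover.
\end{proof}

\section{Mapping onto compact spaces and cubes}\label{sec:main}

We now combine the two cases.

\begin{thm}\label{general}
Let $X$ be analytic with $\pack^s(X)>0$, and let $Y$ be a compact space on which
$\pack^s$ is \si finite. Then there are a compact set $K\subs X$ and a little
Lipschitz surjection $f:K\to Y$. If $\nu$ is a finite Borel measure on $Y$ with
everywhere positive lower $s$-density and $\nu(Y)<\pack^s(X)$, then $f$ can be
chosen to satisfy~\eqref{bound}.
\end{thm}
\begin{proof}
A small multiple of the measure in Lemma~\ref{target} has the properties required
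of $\nu$. If $\pack^s$ is \si finite on $X$, apply Theorem~\ref{match}. Otherwise
apply Lemma~\ref{coverable} and Theorem~\ref{large}.
\end{proof}

If moreover $\hm^s(Y)>0$, then the condition $\pack^s(X)>0$ is also necessary, by
Corollary~\ref{necessary}. This covers, for instance, all compact Ahlfors
$s$-regular targets.

\begin{coro}
If $X$ is analytic, $Y$ is compact and $\pdim Y<\pdim X$, then a compact subset of
$X$ maps onto $Y$ by a mapping $f$ with $\lip f\equiv0$.
\end{coro}
\begin{proof}
Take $s$ strictly between the two dimensions. Then $\pack^s(Y)=0$ and $\pack^s$ is
not \si finite on $X$. Use Lemma~\ref{coverable} and Theorem~\ref{large}.
\end{proof}

\begin{thm}\label{constant}
Let $X$ be analytic and $\pack^n(X)>1/\alpha_n=\pack^n([0,1]^n)$. Then there are a
compact set $K\subs X$ and a surjection $f:K\to[0,1]^n$ with $\lip f\leq2$. One can
have $\lip f\equiv0$ if and only if $\pack^n$ is not \si finite on $X$.
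\end{thm}
\begin{proof}
Let $\nu$ be $\leb^n/\alpha_n$ on the cube plus $\eps\hm^{n-1}$ on its boundary,
with $\eps>0$ so small that the total mass is less than $\pack^n(X)$. The lower
$n$-density of $\nu$ is $1$ in the interior and $\infty$ on the boundary, so
Theorem~\ref{general} gives the first assertion. The second follows from
Lemma~\ref{coverable}, Theorem~\ref{large} and Corollary~\ref{necessary}.
\end{proof}

To pass from $K$ to $X$ we need an extension. For real-valued functions on closed
sets this is \cite[Theorems 4.2 and 7.1]{MZ}. The version below follows from
Dugundji's classical construction~\cite{D}.

\begin{lem}\label{extend}
Let $K\subs X$ be nonempty and compact and let $f:K\to[0,1]^n$. There is an
extension $f^*:X\to[0,1]^n$ that is locally Lipschitz on $X\setminus K$ and
satisfies $\omega_{f^*}(x,r)\leq\omega_f(x,3r)$ for all $x\in K$ and $r>0$. If $X$
is zero-dimensional, $f^*$ can be made locally constant on $X\setminus K$.
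\end{lem}
\begin{proof}
For $z\notin K$ let $p(z)$ be a nearest point of $K$, and let $U_z$ be the open
ball about $z$ of radius $\frac14\dist(z,K)$. If $w\in U_z$ and $x\in K$, then
$d(z,x)\leq d(w,x)+\frac14d(z,x)$, and hence
$$
  d(p(z),x)\leq2d(z,x)\leq3d(w,x).
$$
Take a locally finite partition of unity $\{\psi_j\}$ on $X\setminus K$ with
$\psi_j$ locally Lipschitz and vanishing outside some $U_{z_j}$. If $X$ is
zero-dimensional, use the characteristic functions of a partition of $X\setminus K$
into clopen sets. Put $f^*=\sum_j\psi_jf(p(z_j))$ on $X\setminus K$. For $x\in K$,
the set $f^*(B(x,r))$ lies in the convex hull of $f(K\cap B(x,3r))$, whose diameter
is $\omega_f(x,3r)$.
\end{proof}

\begin{thm}\label{main}
An analytic metric space $X$ admits a little Lipschitz surjection
$f:X\to[0,1]^n$ if and only if $\pack^n(X)>0$. In that case one can choose $f$ and
a compact set $K$ so that $f(K)=[0,1]^n$, $\lip f$ is bounded on $K$, and $f$ is
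locally Lipschitz on $X\setminus K$.
\end{thm}
\begin{proof}
Necessity is Corollary~\ref{necessary}. If $\pack^n(X)>0$, multiply the metric of
$X$ by a constant so that $\pack^n(X)>1/\alpha_n$. Then apply
Theorem~\ref{constant} and Lemma~\ref{extend}.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection*{Sharpness of the constant}

The constant $2$ in Theorem~\ref{constant} cannot be lowered. Let $X=[0,a]^n$ with
$a>1$, so that $\pack^n(X)>1/\alpha_n$. Let $K\subs X$ be compact and let
$f:K\to[0,1]^n$ be onto with $\lip f<L$. By Vitali's theorem, $K$ is covered up to
a Lebesgue null set by disjoint Euclidean balls $B(x_i,r_i)$ with $x_i\in K$,
$\omega_f(x_i,r_i)<Lr_i$ and total volume at most $a^n+\eps$. The null set has a
null image by Corollary~\ref{necessary}. The isodiametric inequality gives
$$
  1\leq\sum_i\alpha_n(Lr_i/2)^n\leq(L/2)^n(a^n+\eps).
$$
Thus $L\geq2/a$, and $a$ may be arbitrarily close to $1$.

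\subsection*{Lower Lipschitz surjections}

One may want $\lip f$ in Theorem~\ref{main} to be bounded on all of $X$. This is
always possible for $n=1$, but not for any larger $n$.

\begin{prop}
Let $X$ be analytic and $\pack^n(X)>0$. If $X$ is zero-dimensional or $n=1$, then
$X$ admits a lower Lipschitz surjection onto $[0,1]^n$.
\end{prop}
\begin{proof}
If $X$ is zero-dimensional, use the last assertion of Lemma~\ref{extend} in the
proof of Theorem~\ref{main}. Otherwise some point $x$ has no base of clopen
neighborhoods. Then there is $\rho>0$ such that all spheres about $x$ of radius at
most $\rho$ are nonempty, and the Lipschitz function $\min\{d(x,\cdot)/\rho,1\}$
maps $X$ onto $[0,1]$.
\end{proof}

\begin{ex}
There is a compact space $X$ with $\pdim X=\infty$ that has no lower Lipschitz
mapping onto $[0,1]^n$ for any $n\geq2$.

Let $\ell_0=N_0=1$. For $k\geq1$ choose $0<\ell_k\leq\ell_{k-1}/2$ with
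$N_{k-1}\ell_k\leq1$, then an integer $M_k\geq\ell_k^{-k}$, and put
$N_k=N_{k-1}M_k$. Let $X$ be the completion of the rooted metric tree in which each
vertex of depth $k-1$ is joined to $M_k$ children by edges of length $\ell_k$. It
is compact and geodesic, and it consists of countably many segments and a compact
set $E$ of ends. For each $k$, $E$ is covered by $N_{k-1}$ sets of diameter at most
$4\ell_k$. Hence $\hm^2(X)=0$. Every nonempty relatively open subset of $E$
contains, for all large $k$, $M_k$ points at mutual distances greater than
$2\ell_k$. By the Baire category theorem, $\pack^s(E)=\infty$ for all $s$.

A lower Lipschitz mapping on an interval is Lipschitz, cf.~\cite{HPZZ}. Indeed, if
$g$ is defined on $[0,\ell]$ and $\lip g<L$, then the largest $u$ with
$|g(u)-g(0)|\leq Lu$ must be $\ell$. Applying this along geodesics, we see that
every lower Lipschitz $f:X\to\Rset^n$ is Lipschitz. So $\hm^2(f(X))=0$.
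\end{ex}

\subsection*{Little H\"older mappings}

Let $0<\beta\leq1$. As in \cite{MZ}, call $f$ \emph{little $\beta$-H\"older} if
$\liminf_{r\to0}\omega_f(x,r)/r^\beta$ is finite everywhere. This means that $f$ is
little Lipschitz for the metric $d^\beta$, and $\pack^n$ for $d^\beta$ is
$\pack^{n\beta}$ for $d$. By Theorem~\ref{main}, an analytic space $X$ has a little
$\beta$-H\"older mapping onto $[0,1]^n$ if and only if $\pack^{n\beta}(X)>0$.

\subsection*{Which targets are always obtained?}

Consider the compact spaces $Y$ such that every analytic space of positive
$\pack^s$ measure has a compact subset with a little Lipschitz mapping onto $Y$. By
Theorem~\ref{general} this class contains all $Y$ of \si finite $\pack^s$ measure,
and by Theorem~\ref{large} all of its members are $s$-coverable. We have not
determined it exactly.

\begin{question}
Does Theorem~\ref{general}, without the estimate~\eqref{bound}, hold for every
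$s$-coverable space $Y$?
\end{question}

\end{document}
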